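\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LL}{\langle}
\newcommand{\RR}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Asymptotics of the stochastic Hunter--Saxton equation]
{Universal Long-Time Asymptotics for the Hunter--Saxton Equation with Transport Noise}
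\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behaviour of the Hunter--Saxton equation on the line with a smooth transport noise whose coefficient $\sigma$ is non-constant and periodic in law. This covers a single Brownian motion with a periodic coefficient, as well as spatially homogeneous noise. We first show that conservative and dissipative solutions exist globally and are pathwise unique. If the initial slope is positive on a set of positive measure, the energy is then almost surely asymptotic to $Me^{\kappa t}$, where $M>0$ is random and $\kappa$ is the mean of $|\sigma'|^2$. The solution approaches an exponentially expanding kink wave of constant slope $\kappa$. Inside the kink the values of the slope become exponentially distributed, and for regular positive data the limiting distribution of energy among the characteristics has dimension $2/3$. These laws depend on the noise only through $\kappa$, however weak the noise is.
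\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the stochastic Hunter--Saxton equation
\begin{equation}\label{eq:sHS}
\begin{aligned}
&\dd q+\Big(\pd_x(uq)-\frac12q^2\Big)\dd t+\sum_{k}\pd_x(\sigma_kq)\circ\dd W_k=0,\\
&u(t,x)=\int_{-\infty}^xq(t,x')\,\dd x',
\end{aligned}
\end{equation}
on $[0,\infty)\times\R$, with a deterministic initial value $q_0\in L^1(\R)\cap L^2(\R)$. The $W_k$ are finitely or countably many independent Brownian motions on a stochastic basis $(\Omega,\mathscr F,\{\mathscr F_t\},\Px)$ satisfying the usual conditions. We write $\sigma=(\sigma_k)$ and $W=(W_k)$, and use a dot and $|\cdot|$ for the inner product and norm of $\ell^2$. Our assumptions are:
\begin{itemize}
\item[(A1)] $\sigma\colon\R\to\ell^2$ is smooth, and bounded together with each of its derivatives.
\item[(A2)] $\sigma$ is not constant, and the noise is \emph{periodic in law}: for some $L>0$,
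\[
\sigma(x+L)\cdot\sigma(x'+L)=\sigma(x)\cdot\sigma(x'),\qquad x,x'\in\R.
\]
\end{itemize}
One example is a single Brownian motion with a non-constant smooth periodic coefficient, which may vanish. Another is a non-constant smooth noise whose covariance depends only on $x-x'$. By (A2), the functions $|\sigma|^2$, $|\sigma'|^2$ and $\sigma\cdot\sigma''$ are periodic, and
\begin{equation}\label{eq:kappa}
\kappa:=\frac1L\int_0^L|\sigma'|^2\,\dd x=-\frac1L\int_0^L\sigma\cdot\sigma''\,\dd x>0.
\end{equation}

Equation \eqref{eq:sHS} was introduced by Holden, Karlsen and Pang \cite{HKP}, who obtained it from a stochastic perturbation of the Hamiltonian. They constructed conservative and dissipative solutions for one Brownian motion and linear $\sigma$. In that case every characteristic is stretched by the same factor, and the equation can be solved explicitly. They left open the case of nonlinear $\sigma$ and the question of uniqueness, and they asked whether a nonlinear $\sigma$ could improve the integrability of $q$.

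Our aim is to describe what a nonlinear $\sigma$ does to the solutions. The main result is Theorem \ref{thm:main}. It says that, almost surely,
\begin{equation}\label{eq:intro}
\|q(t)\|_{L^2}^2=(M+o(1))e^{\kappa t},\qquad
u(t,x)=\kappa\min\Big\{x_+,\frac{Me^{\kappa t}}{2\kappa^2}\Big\}+o(e^{\kappa t}),
\end{equation}
where $M>0$ whenever $q_0$ has a non-trivial positive part. The theorem also identifies the fine structure of this expanding wave. Along the way we prove existence and pathwise uniqueness of both types of solution (Theorem \ref{thm:wp}). We also show that a nowhere vanishing $\sigma$ does not bring $q$ into $L^3_\loc$ (Proposition \ref{prop:breaking}).

The growth in \eqref{eq:intro} can occur when neither part of the equation produces any growth alone. The deterministic equation does not increase the energy. For one Brownian motion and a periodic $\sigma>0$, the noise term alone conserves the equivalent quantity $\int\sigma q^2\,\dd x$. Nor can \eqref{eq:intro} be read off from expectations. For linear $\sigma$ the conservative energy is $\|q_0\|_{L^2}^2e^{-\sigma'W(t)}$ \cite{HKP}. Its mean grows exponentially, but its almost sure growth rate is zero.

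We work along characteristics. The energy is an integral of stochastic exponentials, one for each characteristic. They are all driven by the same noise, and are coupled through $u$. The difficulty is to show that their fluctuations cancel. To do so we use the fact that the relative acceleration of two characteristics is half the energy between them. A large amount of energy is therefore spread over a large range of velocities, and it samples the oscillations of $\sigma$ out of phase. Lemma \ref{lem:mixing} makes this quantitative, path by path and uniformly over all intervals of characteristics.

The paper is arranged as follows. Section \ref{sec:results} contains the definitions and the main statements. In Section \ref{sec:lagrange} we construct solutions along characteristics. Section \ref{sec:breaking} treats individual characteristics and wave-breaking. In Section \ref{sec:mixing} we prove the phase mixing lemma and deduce the growth law for the energy, from which the main theorem is derived in Section \ref{sec:asymptotics}. Section \ref{sec:unique} shows that conservative and dissipative weak solutions are solutions along characteristics, which gives uniqueness. A spectral inequality for the noise is proved in Appendix \ref{sec:app}.

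\subsection{The deterministic picture and earlier work}

The equation with $\sigma=0$ was derived by Hunter and Saxton \cite{HS} for director fields in nematic liquid crystals. A negative slope reaches $-\infty$ in finite time while $u$ stays continuous. After this \emph{wave-breaking}, the concentrated energy is returned to a conservative solution and removed from a dissipative one \cite{HZ}. Uniqueness in these classes is proved in \cite{BZZ,Daf,GLW1,GH}, among other places.

Hunter and Saxton conjectured that solutions approach a \emph{kink wave}, which in our normalisation is
\begin{equation}\label{eq:detkink}
u(t,x)=\frac2t\min\Big\{x_+,\frac{Et^2}4\Big\}.
\end{equation}
Hunter and Zheng \cite{HZ} proved this for dissipative solutions with compactly supported BV slopes. Gao, Liu and Wong \cite{GLW2} proved it for general conservative solutions. The convergence holds in $\dot H^1$, the energy $E$ is finite, and the slope tends to zero. By \eqref{eq:intro}, every noise satisfying (A1) and (A2) replaces \eqref{eq:detkink} by a different law.

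In the stochastic setting, \cite{HKP2} establishes well-posedness of the characteristic equation for a given drift with a one-sided gradient bound, as a step towards uniqueness for \eqref{eq:sHS}. For the Camassa--Holm equation with transport noise, local solutions were constructed in \cite{ABD} and global dissipative martingale solutions in \cite{GHKP}. Its wave-breaking is studied in \cite{CH}, where a conjecture on the long-time behaviour is made. We know of no earlier result on the long-time behaviour of \eqref{eq:sHS} with nonlinear $\sigma$.

Several of our tools are borrowed. The formulas along characteristics come from \cite[Section 3]{HKP}. The well-posedness proof combines Kunita's flow transformation \cite{Kun}, also used in \cite{ABD}, with the deterministic arguments of Dafermos \cite{Daf} and of Bressan, Chen and Zhang \cite{BCZ}. That compressible stochastic flows tend to contract along typical trajectories is classical \cite{Bax}, and we compute the rate with a corrector, as is usual in averaging theory. Our use of Plancherel's theorem is modelled on velocity averaging \cite{GLPS}. The dimension is computed from moments of order close to one, as for multiplicative cascades \cite{KP}.

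\section{Notions of Solution and Main Results}\label{sec:results}

\subsection{Definitions}

For $\psi\in C_c^\infty(\R)$ and $j=1,2$, put $T_j\psi=\sigma\psi'+(1-j)\sigma'\psi$. We use $\LL f,T_j\psi\RR\circ\dd W$ as shorthand for the It\^o expression
\[
\LL f,T_j\psi\RR\cdot\dd W+\tfrac12\LL f,T_j\cdot T_j\psi\RR\,\dd t.
\]

\begin{definition}[Weak solutions]\label{def:weak}
A weak solution of \eqref{eq:sHS} is an adapted random field $u$, almost surely continuous on $[0,\infty)\times\R$, with the following properties. Almost surely $u(t,x)=\int_{-\infty}^xq(t,x')\,\dd x'$, where $q(0)=q_0$ and $q(t)$ is bounded in $L^1\cap L^2$ on bounded time intervals. For every $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:weak}
\dd\LL q,\psi\RR=\big(\LL uq,\psi'\RR+\tfrac12\LL q^2,\psi\RR\big)\dd t+\LL q,T_1\psi\RR\circ\dd W.
\end{equation}

The solution is \emph{conservative} if there is an adapted, vaguely continuous process $\mathfrak e_t$ of non-negative Radon measures, equal to $q^2(t)\,\dd x$ for $t=0$ and for almost every $t$, such that
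\begin{equation}\label{eq:energy}
\dd\LL\mathfrak e,\psi\RR=\LL\mathfrak e,u\psi'\RR\,\dd t+\LL\mathfrak e,T_2\psi\RR\circ\dd W.
\end{equation}

It is \emph{dissipative} if, almost surely, $q$ is essentially bounded above on compact subsets of $(0,\infty)\times\R$, and $q(t)\to q_0$ in $L^2$ as $t\downarrow0$.
\end{definition}

\begin{remark}
Equation \eqref{eq:energy} is the energy balance of \cite{HKP}. We have added the $L^1$ bound, which makes $u$ bounded, and we impose no moments. We have also added continuity at $t=0$ for dissipative solutions, as in \cite{Daf,HKP2}. Without it, \eqref{eq:detkink} would be a dissipative solution of the deterministic equation with zero data.
\end{remark}

Throughout, $\Lambda(r)=r$ in the conservative case and $\Lambda(r)=r_+$ in the dissipative case. We call the starting point $y$ of a characteristic its \emph{label}.

\begin{definition}[Solutions along characteristics]\label{def:lagr}
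A solution along characteristics is a triple $(X,U,Z)$ of adapted random fields, almost surely continuous on $[0,\infty)\times\R$, such that for each label $y$
\begin{align}
X&=y+\int_0^tU\,\dd s+\int_0^t\sigma(X)\circ\dd W,
&Z&=\exp\Big(-\int_0^t\sigma'(X)\circ\dd W\Big),\label{eq:XZ}\\
U&=\int_{-\infty}^yq_0\,\Lambda(1+q_0A)\,\dd y',
&A&:=\frac12\int_0^tZ\,\dd s.\label{eq:U}
\end{align}
\end{definition}

\subsection{Main results}

\begin{theorem}[Well-posedness]\label{thm:wp}
Assume {\rm(A1)}, and let $q_0\in L^1\cap L^2$. On the given stochastic basis, \eqref{eq:sHS} has exactly one conservative and exactly one dissipative weak solution. Each is given by $u(t,X(t,y))=U(t,y)$, where $(X,U,Z)$ is the unique solution along characteristics of the same type.
\end{theorem}

\begin{theorem}[Long-time asymptotics]\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. Let $u$ be the conservative or the dissipative solution with $q_0\in L^1\cap L^2$. There are an absolute constant $N$ and a random finite measure $\mu$ on $\R$, without atoms and of total mass $M$, for which the following hold almost surely as $t\to\infty$.
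\begin{itemize}
\item[(i)] \emph{Energy.} We have $\|q(t)\|_{L^2}^2=Me^{\kappa t}+O(t^Ne^{4\kappa t/5})$. For every $y$,
\[
e^{-\kappa t}\int_{-\infty}^{X(t,y)}q^2\,\dd x\to\mu((-\infty,y]),\qquad
e^{-\kappa t}X(t,y)\to\frac{\mu((-\infty,y])}{2\kappa^2}.
\]
\item[(ii)] \emph{Growth or decay.} If $M=0$, then $\|q(t)\|_{L^1}\to0$. For the dissipative solution, $M>0$ if and only if $(q_0)_+\neq0$. For the conservative solution, $M>0$ if $(q_0)_+\ne0$, and also if $q_0\ne0$ and $\sigma$ has no zero.
\item[(iii)] \emph{Profile.} Uniformly in $\xi\in\R$,
\[
e^{-\kappa t}u(t,e^{\kappa t}\xi)\to\kappa\min\Big\{\xi_+,\frac M{2\kappa^2}\Big\}.
\]
\item[(iv)] \emph{Local law.} Suppose $M>0$, and let $K>0$. For all sufficiently large $t$ and all $X(t,-K)\le x<x'\le X(t,K)$,
\[
|u(t,x')-u(t,x)-\kappa(x'-x)|\le t^N(1+x'-x)^{4/5}.
\]
\item[(v)] \emph{Distribution of slopes.} For $0\le\xi_1<\xi_2\le M/(2\kappa^2)$ and every bounded continuous $f$,
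\[
\frac1{\xi_2-\xi_1}\int_{\xi_1}^{\xi_2}f\big(q(t,e^{\kappa t}\xi)\big)\,\dd\xi\to\frac1\kappa\int_0^\infty f(r)e^{-r/\kappa}\,\dd r.
\]
\item[(vi)] \emph{Dimension.} Let $J$ be an open interval on which $q_0$ lies between two positive constants. Then $\mu$ charges every open subinterval of $J$, and
\[
\lim_{r\downarrow0}\frac{\log\mu([y-r,y+r])}{\log r}=\frac23\qquad\text{for $\mu$-almost every }y\in J.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Interpretation]
The kink has exponential width, but by (iv) its slope is already visible on every subinterval of a suitable polynomial length. By (v) the slope does not converge to $\kappa$. The limit law has second moment $2\kappa^2$, so half of the energy lies in the kink and half in oscillations about it. By (vi) the energy that comes from $J$ originates, in the limit, from a set of Hausdorff dimension $2/3$.
\end{remark}

\begin{remark}[The undecided case]
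Every non-zero $u(0)$ that vanishes at both ends of the line has $(q_0)_+\ne0$. Part (ii) leaves the positivity of $M$ undecided only for conservative solutions with $q_0\le0$ and a coefficient $\sigma$ that has zeros. The theorem holds as stated in that case too.
\end{remark}

Constants $C$ and $c_0>0$ may change from line to line. In Sections \ref{sec:breaking}--\ref{sec:asymptotics} they are deterministic, and $C_\omega$ denotes a finite random constant. The absolute constant $N$ is enlarged finitely many times. We often use the inequality
\begin{equation}\label{eq:expineq}
\Px\big(|\mathcal M_t|\ge r\text{ and }\LL\mathcal M\RR_t\le v\text{ for some }t\big)\le2e^{-r^2/(2v)}
\end{equation}
for continuous local martingales starting at zero; see \cite[Chapter IV]{RY}.

\section{The Lagrangian System}\label{sec:lagrange}

Only (A1) is needed in this section. We set
\[
S=-\log Z=\int_0^t\sigma'(X)\circ\dd W,\qquad \Xi=\int_0^t\sigma(X)\circ\dd W.
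\]
Whatever the drift $U$ is, these are It\^o processes with bounded coefficients. In particular, for $p\in\R$,
\begin{equation}\label{eq:moments}
\sup_y\Ex\sup_{t\le T}Z(t,y)^p\le e^{C_p(1+T)}.
\end{equation}

We recall two facts from \cite[Chapters 3 and 4]{Kun}. For a constant $K$, the equation $\dd\phi=K\,\dd t+\sigma(\phi)\circ\dd W$ generates a flow $\phi^K_t$ of smooth increasing diffeomorphisms of $\R$, whose spatial derivatives are jointly continuous. Moreover the It\^o--Wentzell formula applies to this flow. Put
\[
\phi=\phi^0,\qquad a(t,z)=1/\pd_z\phi_t(z).
\]

\begin{lemma}[Removing the noise]\label{lem:flow}
Let $U(t)$ be continuous and adapted. The ordinary differential equation $\dot Y=a(t,Y)U$, $Y(0)=y$, has a global solution, and the unique solution of \eqref{eq:XZ} is
\begin{equation}\label{eq:flowrep}
X=\phi_t(Y),\qquad Z=\frac{a(t,Y)}{\Pi},\qquad\Pi=\exp\int_0^ta_z(s,Y)U\,\dd s.
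\end{equation}
If $|U|<K\in\mathbb N$ on $[0,t]$, then $\phi_t^{-K}(y)\le X(t)\le\phi_t^K(y)$.
\end{lemma}

\begin{proof}
The It\^o--Wentzell formula gives $\dd\phi_t(Y)=U\dd t+\sigma(X)\circ\dd W$ and $\dd\log a(t,Y)=a_zU\dd t-\sigma'(X)\circ\dd W$. The curves $\phi_t^{-1}(\phi_t^{\pm K}(y))$ solve $\dot Y=\pm Ka(t,Y)$ globally. Comparison with them excludes blow-up and gives the last assertion.
\end{proof}

\begin{proposition}[Existence and uniqueness along characteristics]\label{prop:lagr}
There is a unique solution along characteristics of each type. Almost surely, for all $t$, the map $X(t,\cdot)$ is locally absolutely continuous, non-decreasing and onto $\R$, with
\begin{equation}\label{eq:Xy}
X_y=\Lambda(1+q_0A)^2/Z.
\end{equation}
\end{proposition}

\begin{proof}
We use the finite measure
\[
\lambda=(q_0^2+e^{-|y|})\,\dd y,
\]
and write $\|\cdot\|$ for the norm of $L^2(\lambda)$.

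\smallskip
\emph{1. Truncation.} Replace $Z$ by $Z\wedge K$ in the definition of $A$. The map $A\mapsto U$ is Lipschitz from $L^2(\lambda)$ to $C_b(\R)$. The truncated system for $(X-y,S,A)$ is therefore a stochastic equation in $L^2(\lambda)^3$ with globally Lipschitz coefficients. It has a unique solution, which obeys \eqref{eq:moments} for almost every $y$, uniformly in $K$.

Compare the solutions at two levels $K\le\tilde K$. We allow $\tilde K=\infty$, meaning any solution of the untruncated system. We have
\begin{equation}\label{eq:Zdiff}
|Z\wedge K-\tilde Z\wedge\tilde K|\le(Z+\tilde Z)|S-\tilde S|+\tilde Z^2/K.
\end{equation}
Let $\tau$ be the minimum of $T$ and the first time that $\|Z\|+\|\tilde Z\|\ge B$. For $t\le\tau$,
\[
\sup_y|U-\tilde U|(t)\le B\int_0^t\|S-\tilde S\|\,\dd s+TB^2/K.
\]
The Burkholder--Davis--Gundy and Gronwall inequalities now give
\[
\Ex\sup_{t\le\tau}\Big(\|X-\tilde X\|^2+\|S-\tilde S\|^2+\sup_y|U-\tilde U|^2\Big)\le C_{B,T}K^{-2}.
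\]
Also $\Px(\tau<T)\le C_TB^{-2}$ by \eqref{eq:moments}. Hence the truncated solutions converge in probability in these norms. By \eqref{eq:moments} and \eqref{eq:Zdiff}, the limit satisfies \eqref{eq:U}, and it satisfies \eqref{eq:XZ} for almost every $y$. Its component $U$ is continuous. The case $\tilde K=\infty$ proves uniqueness.

\smallskip
\emph{2. Dependence on the label.} Apply Lemma \ref{lem:flow} to $U(\cdot,y)$ for every $y$. This yields jointly continuous versions of $X$ and $Z$. It also shows that $X(t,y)\to\pm\infty$ as $y\to\pm\infty$, locally uniformly in $t$.

For $t\le T$ we have $|U_y|\le|q_0|+q_0^2A(T,\cdot)\in L^1$. Hence $Y$ is locally absolutely continuous in $y$, and $\pd_tY_y=aU_y+a_zUY_y$. Equivalently,
\[
\pd_t(Y_y/\Pi)=Zq_0\Lambda(1+q_0A)=\pd_t\,\Lambda(1+q_0A)^2.
\]
Since $X_y=Y_y/a$, this is \eqref{eq:Xy}.
\end{proof}

Let $H=q_0^2Z$ in the conservative case and $H=q_0^2Z\one_{\{1+q_0A>0\}}$ in the dissipative case. Then
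\begin{equation}\label{eq:H}
\pd_tU_y=\tfrac12H,\qquad U_y^2=HX_y.
\end{equation}
In particular, $U$ is non-decreasing in $t$.

\begin{proposition}[Existence of weak solutions]\label{prop:weak}
The formula $u(t,X(t,y))=U(t,y)$ defines a weak solution of the corresponding type. Where $X_y>0$, its slope is
\begin{equation}\label{eq:Q}
q(t,X)=\frac{U_y}{X_y}=\frac{q_0Z}{1+q_0A}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:H}, $U_y$ vanishes where $X_y$ does, so $u$ is well defined. It is continuous because $(t,y)\mapsto(t,X(t,y))$ is a proper continuous surjection. The change of variables $\dd x=X_y\dd y$ shows that $u$ is the primitive of the function $q$ in \eqref{eq:Q}, that $\|q\|_{L^1}=\|U_y\|_{L^1}$, and that
\begin{equation}\label{eq:cov}
\LL q,\psi\RR=\int\psi(X)U_y\,\dd y,\qquad
\LL q^2,\psi\RR=\int\psi(X)H\one_{\{X_y>0\}}\,\dd y.
\end{equation}
For each label, $1+q_0A$ vanishes at most once. The indicator in \eqref{eq:cov} can therefore be dropped for almost every $t$. By It\^o's formula,
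\begin{align*}
\dd\big(\psi(X)U_y\big)&=\big(\psi'(X)UU_y+\tfrac12\psi(X)H\big)\dd t+(T_1\psi)(X)U_y\circ\dd W,\\
\dd\big(\psi(X)Z\big)&=\psi'(X)UZ\,\dd t+(T_2\psi)(X)Z\circ\dd W.
\end{align*}
We integrate in $y$, using \eqref{eq:moments} and the stochastic Fubini theorem. The first identity gives \eqref{eq:weak}. In the conservative case the second gives \eqref{eq:energy}, where $\mathfrak e_t$ is the image of $q_0^2Z\,\dd y$ under $X(t,\cdot)$.

In the dissipative case $q(t,X)\le Z/A$, and $Z/A$ is continuous for $t>0$. As $t\downarrow0$, we have $q(t)\rightharpoonup q_0$ in $L^2$ and $\|q(t)\|_{L^2}^2\le\int q_0^2Z\,\dd y\to\|q_0\|_{L^2}^2$. So the convergence is strong.
\end{proof}

\section{Acceleration of Characteristics and Wave-Breaking}\label{sec:breaking}

We assume (A2) from here until the end of Section \ref{sec:asymptotics}. To treat both types of solution at once, let $m=q_0^2\,\dd y$ in the conservative case and $m=(q_0)_+^2\,\dd y$ in the dissipative case. For an interval $I$ of labels, bounded or not, put
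\[
E_I(t)=\int_IZ\,\dd m,\qquad D_I(t)=\int_IA\,\dd m=\frac12\int_0^tE_I\,\dd s.
\]
By \eqref{eq:U},
\begin{equation}\label{eq:UD}
U(t,y)=D_{(-\infty,y]}(t)+w(t,y),\qquad|w|\le\|q_0\|_{L^1}.
\end{equation}
Hence there is a random $y_*\in[-\infty,\infty]$ such that $U(t,y)\uparrow\infty$ for $y>y_*$, while $U(\cdot,y)$ is bounded for $y<y_*$. Note also that, almost surely,
\begin{equation}\label{eq:Xi}
\Xi(t,y)=O(t)\quad\text{as $t\to\infty$, for every rational }y.
\end{equation}

\begin{lemma}[Slow labels]\label{lem:slow}
Almost surely, $q_0\le0$ almost everywhere on $(-\infty,y_*)$, and
\[
\int_{-\infty}^{y_*}|U_y|\,\dd y\to0,\qquad D_{(-\infty,y_*)}(t)\le\|q_0\|_{L^1}.
\]
If $y_*<\infty$, then $m((y_*,\infty))>0$.
\end{lemma}

\begin{proof}
For $y<y_*$, the limit of $U(t,y)$ is
\[
U_\infty(y)=\int_{-\infty}^y\Big(q_0+\frac12\int_0^\infty H\,\dd t\Big)\dd y'<\infty.
\]
Let $y<y'<y_*$ be rational. By \eqref{eq:Xi}, $X(t,y')-X(t,y)\le C_\omega(1+t)$. By \eqref{eq:H} and the Cauchy--Schwarz inequality,
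\[
\int_0^\infty\frac{(U(t,y')-U(t,y))^2}{1+t}\,\dd t\le C_\omega\int_0^\infty\!\!\int_y^{y'}H<\infty.
\]
This forces $U_\infty(y')=U_\infty(y)$. As $U_\infty$ is continuous and vanishes at $-\infty$, it is zero on $(-\infty,y_*)$. So $U_y$ increases from $q_0$ to $0$ for almost every $y<y_*$. The assertions follow from dominated convergence and \eqref{eq:UD}.
\end{proof}

\begin{lemma}[Fast labels]\label{lem:fast}
Put $\kappa_p=\kappa p(p+1)/2$. Almost surely, for all rational $p$ and all $y>y_*$,
\begin{equation}\label{eq:fast}
\limsup_{n\to\infty}\frac1n\log\int_y^\infty Z(n,\cdot)^p\,\dd m\le\kappa_p.
\end{equation}
Consequently, if $m(I\cap(y_*,\infty))>0$, then $E_I(n)\ge e^{\kappa n/5}$ for all large integers $n$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:Zp}
\dd Z^p=Z^p\big(V_p(X)\,\dd t-p\sigma'(X)\cdot\dd W\big),\qquad
V_p=\tfrac12\big(p^2|\sigma'|^2-p\,\sigma\cdot\sigma''\big).
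\end{equation}
By \eqref{eq:kappa} the mean of $V_p$ is $\kappa_p$. Choose a periodic $G\ge0$ with $G'=\kappa_p-V_p$. Fix integers $s,K\ge1$ and a label $y'$. On the event $\{U(s,y')\ge K\}$ we have $U\ge K$ at all later times. There, the process $\Theta=Z^p\exp(G(X)/U)$ satisfies
\[
\frac{\dd\Theta}\Theta=\big(V_p+G'+O(1/U)\big)\dd t-\frac{G}{U^2}\,\dd U+\Big(\frac{G'\sigma}U-p\sigma'\Big)\cdot\dd W.
\]
Since $\dd U\ge0$, the process $e^{-(\kappa_p+C/K)t}\Theta$ is a supermartingale for $t\ge s$, with $C$ independent of $s$, $K$ and $y'$. Thus
\begin{equation}\label{eq:fastE}
\Ex\big[Z(t,y')^p\one_{\{U(s,y')\ge K\}}\big]\le C_{p,s}\,e^{(\kappa_p+C/K)t},\qquad t\ge s.
\end{equation}
Integrate against $m$ and apply the Markov inequality and the Borel--Cantelli lemma. Given $y>y_*$ and $K$, \eqref{eq:UD} provides an $s$ with $U(s,y')\ge K$ for all $y'\ge y$. Letting $K\to\infty$ proves \eqref{eq:fast}.

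For the last assertion, choose $y>y_*$ so that $I'=I\cap(y,\infty)$ has positive $m$-measure. H\"older's inequality gives $m(I')^3\le E_{I'}(\int_{I'}Z^{-1/2}\dd m)^2$, and $\kappa_{-1/2}=-\kappa/8$.
\end{proof}

The next result answers the question on higher integrability in \cite[Section 5.2]{HKP}, in the negative, for nowhere vanishing noise in our class.

\begin{proposition}[Almost sure wave-breaking]\label{prop:breaking}
Suppose that $\sigma$ has no zero. Then $A(t,y)\to\infty$ almost surely, for each $y$. If $q_0<0$ on a set of positive measure, then almost surely $q\notin L^3_\loc([0,\infty)\times\R)$. For the conservative solution with $q_0\ne0$, almost surely $y_*<\infty$.
\end{proposition}

\begin{proof}
On the event that $U(t,y)\to\infty$, \eqref{eq:fastE} with large $K$ gives $\int_0^\infty Z^{-1/2}\dd t<\infty$. Hence $\int_0^\infty Z\,\dd t=\infty$. For the complementary event, define
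\[
h(x,v)=\frac1{|\sigma(x)|}\int_{x-L}^x\frac1{|\sigma(x')|}\exp\Big(-\int_{x'}^x\frac{2v}{|\sigma|^2}\Big)\dd x'.
\]
This function is smooth, positive and periodic in $x$. The quantity
\[
vh+\tfrac12\sigma\cdot\pd_x(\sigma h)=vh+\tfrac12|\sigma|\,\pd_x(|\sigma|h)
\]
does not depend on $x$. By It\^o's formula,
\[
\frac{h(X,U)}{Z}\exp\Big(-\int_0^t(\pd_v\log h)(X,U)\,\dd U\Big)
\]
is therefore a positive local martingale, and so it is almost surely bounded. When $U(\cdot,y)$ is bounded, it follows that $\inf_tZ>0$. Thus $A\to\infty$ in both cases.

By Fubini's theorem, almost surely $A\to\infty$ for almost every label. For the conservative solution with $q_0\ne0$ this gives $D_\R\to\infty$, so $y_*<\infty$ by Lemma \ref{lem:slow}. For either solution, almost every label with $q_0<0$ has a finite time $t^*$ at which $1+q_0A=0$. For such a label,
\[
\int_0^{t^*}|q(t,X)|^3X_y\,\dd t=\int_0^{t^*}\frac{|q_0|^3Z^2}{1+q_0A}\,\dd t=\infty,
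\]
because $A$ is $C^1$ in time. Integrating over a bounded set of such labels, of positive measure and with bounded $t^*$, completes the proof.
\end{proof}

\section{Phase Mixing and Growth of the Energy}\label{sec:mixing}

\subsection{The phase mixing lemma}

For an integer $n\ge2$, call a label \emph{$n$-regular} if
\begin{equation}\label{eq:regular}
|S(t)-S(s)|+|\Xi(t)-\Xi(s)|\le n|t-s|^{1/3},\qquad s,t\in[n-1,n+1].
\end{equation}
For such a label, $Z$ changes by at most a factor $e$ in time $n^{-3}$. This gives the bound
\begin{equation}\label{eq:oleinik}
Z(t)\le6n^3A(t),\qquad t\in[n,n+1].
\end{equation}

The martingale parts of $S$ and $\Xi$ are Lipschitz time changes of Brownian motions, and the $\frac13$-H\"older norm of Brownian motion has a Gaussian tail. So a given label fails to be $n$-regular with probability at most $Ce^{-c_0n^2}$. Combine this with \eqref{eq:moments}, the Cauchy--Schwarz inequality and the Borel--Cantelli lemma. Almost surely, for all large $n$,
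\begin{equation}\label{eq:bad}
\int_{\{\text{not $n$-regular}\}}\sup_{t\le n+1}Z\,\dd\lambda\le1,\qquad
\int_\R\sup_{t\le n+1}Z^2\,\dd\lambda\le e^{Cn}.
\end{equation}

An \emph{$n$-weight} is a measurable function $f$ on $[n,n+1]\times\R$ such that $|f|\le1$, and $|f(t,y)-f(s,y)|\le n|t-s|^{1/3}$ whenever $y$ is $n$-regular and $|t-s|\le n^{-3}$. We have to average the three functions
\[
g_1=\sigma',\qquad g_2=|\sigma'|^2-\kappa,\qquad g_3=\sigma\cdot\sigma''+\kappa.
\]

\begin{lemma}[Phase mixing]\label{lem:mixing}
Whenever \eqref{eq:bad} holds, we have, for all intervals $I$, all $n$-weights $f$ and $j=1,2,3$,
\begin{equation}\label{eq:mixing}
\int_n^{n+1}\Big|\int_Ifg_j(X)Z\,\dd m\Big|^2\frac{\dd t}{(1+E_I(t))^{8/5}}\le Cn^6.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:spectral} it suffices to prove \eqref{eq:mixing} with $e^{ikx}$, $k\ne0$, in place of $g_j$, and with $Cn^6(k^2+|k|^{-1})$ on the right.

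\smallskip
\emph{1. Reduction to free transport.} Divide $[n,n+1]$ into $n^3$ equal windows. Fix one, and let $\bar E$ be the value of $1+E_I$ at its left end. By \eqref{eq:regular} and \eqref{eq:bad}, $1+E_I$ is comparable to $\bar E$ on the whole window. Divide the window into $\lceil\bar E^{3/5}\rceil$ equal steps, and consider a step $[s,s+h]$. Note that $h\le n^{-3}\bar E^{-3/5}$.

Let $y_0=\inf I$ and $\theta(y)=D_{(y_0,y]}(s)$. For $y\in I$, \eqref{eq:UD} gives
\[
X(t,y)=X(s,y)+\int_s^tD_{(-\infty,y_0]}\,\dd r+(t-s)\theta(y)+\mathrm{err},
\]
where
\[
\mathrm{err}=\int_s^t\big(D_{(y_0,y]}(r)-D_{(y_0,y]}(s)+w(r,y)\big)\dd r+\Xi(t,y)-\Xi(s,y).
\]
For regular labels and $t\in[s,s+h]$,
\[
|\mathrm{err}|\le C(\bar Eh^2+h+nh^{1/3})\le C\bar E^{-1/5},\qquad
|(fZ)(t)-(fZ)(s)|\le C\bar E^{-1/5}Z(s).
\]
The displacement $\int_s^tD_{(-\infty,y_0]}\dd r$ may be very large. It does not depend on $y$, however, so it contributes only a factor of modulus one. Therefore
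\begin{equation}\label{eq:free}
\Big|\int_I(fZe^{ikX})(t)\,\dd m\Big|\le\Big|\int e^{ik(t-s)\theta}\,\dd\nu\Big|+C(1+|k|)\bar E^{4/5},
\end{equation}
where $\nu$ is the restriction of $(fZe^{ikX})(s)\,\dd m$ to the regular labels in $I$.

\smallskip
\emph{2. Averaging over velocities.} The function $\theta$ is continuous and non-decreasing, with $\dd\theta=A(s)\,\dd m$. So it maps the measure $A(s)\,\dd m$ on $I$ to Lebesgue measure on $[0,D_I(s)]$. By \eqref{eq:oleinik}, the image of $\nu$ under $\theta$ has a density $\gamma$ with $|\gamma|\le6n^3$. Also $\|\gamma\|_{L^1}\le C\bar E$. Plancherel's theorem gives
\[
\int_\R\Big|\int e^{ik\tau\theta}\,\dd\nu\Big|^2\dd\tau=\frac{2\pi}{|k|}\|\gamma\|_{L^2}^2\le\frac{Cn^3\bar E}{|k|}.
\]
Square \eqref{eq:free}, integrate over the step, and add up the at most $2\bar E^{3/5}$ steps. The total is at most $C\bar E^{8/5}(n^3|k|^{-1}+n^{-3}(1+k^2))$. It remains to divide by $\bar E^{8/5}$ and add up the $n^3$ windows.
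\end{proof}

\subsection{The growth law on all intervals}

We record a consequence of Young's inequality. For $r,r'\ge0$ and $K\ge1$,
\begin{equation}\label{eq:young}
|r-r'|\le K(1+r)^{4/5}\quad\Longrightarrow\quad1+r\le6K^5(1+r').
\end{equation}

\begin{proposition}[Growth law]\label{prop:growth}
Almost surely on $\{y_*<\infty\}$, there is a finite measure $\mu$ without atoms such that, for all large $t$ and simultaneously for all intervals $I$,
\begin{equation}\label{eq:growth}
|E_I(t)-e^{\kappa t}\mu(I)|\le t^N\big(1+e^{\kappa t}\mu(I)\big)^{4/5}.
\end{equation}
If $m(I\cap(y_*,\infty))>0$, then $\mu(I)>0$. In particular $\mu\ne0$.
\end{proposition}

\begin{proof}
\emph{1. A finite family of intervals.} Let $\mathcal P_n$ be the partition of $\R$ into $\lceil e^{n^2}\rceil$ intervals of equal $\lambda$-measure. Let $\mathcal I_n$ consist of the unions of consecutive members of $\mathcal P_n$ that have positive $m$-measure. It has at most $Ce^{2n^2}$ elements. For $I\in\mathcal I_n$, \eqref{eq:Zp} with $p=1$ gives
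\[
\Delta(t):=\log\frac{E_I(t)}{E_I(n)}-\kappa(t-n)=\int_n^t\big(\alpha-\tfrac12|\beta|^2\big)\dd s-\int_n^t\beta\cdot\dd W,
\]
where
\[
\alpha=\frac1{2E_I}\int_I(g_2-g_3)(X)Z\,\dd m,\qquad\beta=\frac1{E_I}\int_Ig_1(X)Z\,\dd m.
\]
Put $\ep=E_I(n)^{-1/5}$, which is $\mathscr F_n$-measurable. By \eqref{eq:expineq}, the implication
\begin{equation}\label{eq:implication}
\int_n^t|\beta|^2\dd s\le n^7\ep^2\quad\Longrightarrow\quad\Big|\int_n^t\beta\cdot\dd W\Big|\le n^5\ep
\end{equation}
holds for all $t\ge n$ outside an event of probability $2e^{-n^3/2}$. So, almost surely, it holds for all large $n$ and all $I\in\mathcal I_n$.

Suppose $n$ is large and $E_I(n)\ge n^{30}$, so that $\ep\le n^{-6}$. As long as $|\Delta|\le1$ on $[n,t]$, we have $E_I(s)\ge E_I(n)e^{\kappa(s-n)-1}$ there. Lemma \ref{lem:mixing} on the successive unit intervals then gives
\begin{align*}
\int_n^t|\beta|^2\dd s&\le C\ep^2\sum_{l\ge n}l^6e^{-2\kappa(l-n)/5}\le Cn^6\ep^2,\\
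\int_n^t|\alpha|\,\dd s&\le C\ep\sum_{l\ge n}l^3e^{-\kappa(l-n)/5}\le Cn^3\ep.
\end{align*}
With \eqref{eq:implication} this yields $|\Delta(t)|\le2n^5\ep\le2/n$. By continuity $|\Delta|$ never reaches $1$. Hence
\begin{equation}\label{eq:step1}
|e^{-\kappa(t-n)}E_I(t)-E_I(n)|\le4n^5E_I(n)^{4/5},\qquad t\ge n.
\end{equation}

\smallskip
\emph{2. Arbitrary intervals.} By the second bound in \eqref{eq:bad}, for large $n$,
\begin{equation}\label{eq:cells}
E_P(t)\le1,\qquad P\in\mathcal P_n,\quad t\le n+1.
\end{equation}
An interval $I$ with $E_I(n)\ge n^{30}+2$ therefore lies between two members of $\mathcal I_n$ to which \eqref{eq:step1} applies, and whose energies at time $n$ differ by at most $2$. Any other interval can be enlarged to one with energy $n^{30}+2$, since $E_\R(n)\ge e^{\kappa n/5}$ by Lemmas \ref{lem:slow} and \ref{lem:fast}. For large $n$ and all $I$ we conclude that
\begin{equation}\label{eq:step2}
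|e^{-\kappa(t-n)}E_I(t)-E_I(n)|\le n^{31}(1+E_I(n))^{4/5},\qquad t\ge n.
\end{equation}

\smallskip
\emph{3. The limit.} By \eqref{eq:step2}, $E_\R(t)\le C_\omega e^{\kappa t}$. Using \eqref{eq:step2} again, $e^{-\kappa t}E_I(t)$ is Cauchy, uniformly in $I$. The distribution functions of $e^{-\kappa t}Z\,\dd m$ thus converge uniformly, to that of a finite measure $\mu$ without atoms. Letting $t\to\infty$ gives
\[
|e^{\kappa n}\mu(I)-E_I(n)|\le n^{31}(1+E_I(n))^{4/5}.
\]
This, \eqref{eq:young}, and \eqref{eq:step2} with $n=\lfloor t\rfloor$ prove \eqref{eq:growth}. If $\mu(I)=0$, then $E_I(t)\le t^N$ for large $t$. The last assertion therefore follows from Lemma \ref{lem:fast}.
\end{proof}

\section{Asymptotics of Solutions}\label{sec:asymptotics}

We now prove Theorem \ref{thm:main} for the solutions of Proposition \ref{prop:weak}. On $\{y_*=\infty\}$ we set $\mu=0$. Thus $M>0$ if and only if $y_*<\infty$.

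\subsection{The kink wave}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)--(iv)}]
Let $t\in[n,n+1]$ be large. By \eqref{eq:cov}, \eqref{eq:oleinik} and \eqref{eq:bad},
\[
\Big|\int_{-\infty}^{X(t,y)}q^2\,\dd x-E_{(-\infty,y]}(t)\Big|\le\int_{\{|q_0|A\le1\}}q_0^2Z\,\dd y\le6n^3\|q_0\|_{L^1}+1.
\]
If $y_*=\infty$, then likewise $E_\R\le6n^3D_\R+1\le Cn^3$ by Lemma \ref{lem:slow}. So \eqref{eq:growth} holds in this case too. This proves the statements on the energy in (i).

Let $F(y)=\mu((-\infty,y])$. Integrating \eqref{eq:growth} in time and using \eqref{eq:UD}, we find that $e^{-\kappa t}U\to F/(2\kappa)$ uniformly in $y$. A second integration and \eqref{eq:Xi} give $e^{-\kappa t}X\to F/(2\kappa^2)$ for rational $y$. By monotonicity this holds for all $y$, which completes (i).

The functions $\min\{(e^{-\kappa t}X)_+,M/(2\kappa^2)\}$ are monotone in $y$ and take values in $[0,M/(2\kappa^2)]$. Their limit $F/(2\kappa^2)$ is continuous and tends to the ends of this interval at $\pm\infty$, so the convergence is uniform. As $X(t,\cdot)$ is onto, (iii) follows.

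If $M=0$, Lemma \ref{lem:slow} gives $q_0\le0$ and $\|q(t)\|_{L^1}\to0$. For the dissipative solution with $q_0\le0$ we have $m=0$, so $M=0$. The rest of (ii) is contained in Proposition \ref{prop:breaking}.

For (iv) we need \eqref{eq:Xi} in a uniform form. By \eqref{eq:expineq}, $\Px(\sup_{t\le n+1}|\Xi(t,y)|>n^2)\le Ce^{-c_0n^3}$. So, almost surely for large $n$, we have $\sup_{t\le n+1}|\Xi|\le n^2$ at all the endpoints of $\mathcal P_n$. For large $n$, each $y\in[-K,K]$ lies in a member $P$ of $\mathcal P_n$ of length at most one. By \eqref{eq:UD} and \eqref{eq:cells}, the oscillation of $U(s,\cdot)$ on $P$ is at most $Cn$ for $s\le n+1$. Since $\Xi=X-y-\int_0^tU\dd s$ and $X$ is monotone in $y$, it follows that $\sup_{|y|\le K}|\Xi(t,y)|\le Ct^2$.

Let $-K\le y<y'\le K$ and $b=e^{\kappa t}\mu((y,y'])$. Integrating \eqref{eq:growth} once and twice, and enlarging $N$, we obtain for large $t$
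\[
\Big|U(t,y')-U(t,y)-\frac b{2\kappa}\Big|+\Big|X(t,y')-X(t,y)-\frac b{2\kappa^2}\Big|\le t^N(1+b)^{4/5}.
\]
By \eqref{eq:young} we may replace $b$ on the right by $X(t,y')-X(t,y)$, after enlarging $N$ again. This gives (iv).
\end{proof}

\subsection{The distribution of slopes}

The reciprocal of the slope \eqref{eq:Q} is $R+1/(q_0Z)$, where $R=A/Z$ satisfies
\begin{equation}\label{eq:R}
\dd R=\tfrac12\dd t+\tfrac12R\big(|\sigma'|^2+\sigma\cdot\sigma''\big)(X)\,\dd t+R\,\sigma'(X)\cdot\dd W.
\end{equation}
We compare the distribution of $R$ under $Z\,\dd m$ with the diffusion on $(0,\infty)$ generated by
\[
\mathcal L=\big(\tfrac12-\kappa r\big)\pd_r+\tfrac12\kappa r^2\pd_r^2.
\]
Started at $r$, this diffusion equals $r\Gamma_s+\frac12\int_0^s\Gamma_s\Gamma_{s'}^{-1}\dd s'$, where $\Gamma_s=\exp(\sqrt\kappa B_s-3\kappa s/2)$ for a Brownian motion $B$. Its normalised speed measure, and hence its invariant law, is the inverse gamma distribution (cf.\ \cite{Duf})
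\[
\pi(\dd r)=\frac1{2\kappa^3}\,r^{-4}e^{-1/(\kappa r)}\,\dd r.
\]
Let $\mathsf P_s$ be its semigroup, and let $\chi\in C_c^\infty(0,\infty)$. Since $\Ex\Gamma_s=e^{-\kappa s}$ and $\pi$ has finite mean,
\begin{equation}\label{eq:ergodic}
|\mathsf P_s\chi(r)-\pi(\chi)|\le Ce^{-\kappa s}(1+r).
\end{equation}
Differentiating under the expectation shows that each $r^l\pd_r^l\mathsf P_s\chi$ is bounded uniformly in $r$ and $s$, because only values $r\Gamma_s\le\max\operatorname{supp}\chi$ contribute. The same holds for $\pd_s\mathsf P_s\chi=\mathsf P_s\mathcal L\chi$.

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(v)}]
\emph{1. Convergence along characteristics.} Fix $\chi$ and a deterministic interval $I=(y,y']$. We claim that, almost surely,
\begin{equation}\label{eq:Rlimit}
e^{-\kappa t}\int_I\chi(R)Z\,\dd m\to\mu(I)\pi(\chi).
\end{equation}
For an $n$-regular label, \eqref{eq:regular} and \eqref{eq:oleinik} give
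\begin{equation}\label{eq:logR}
|\log R(t)-\log R(s)|\le4n|t-s|^{1/3},\qquad s,t\in[n,n+1],\quad|t-s|\le n^{-3}.
\end{equation}
By \eqref{eq:bad}, the left side of \eqref{eq:Rlimit} therefore changes by at most $C_\omega/n$ in time $n^{-6}$. It suffices to consider the times $t=n+in^{-6}$ with integers $0\le i<n^6$.

For such a $t$, let $s_0=\lfloor n/2\rfloor$ and $\psi(s,r)=\mathsf P_{t-s}\chi(r)$. By \eqref{eq:Zp}, \eqref{eq:R} and the equation $\pd_s\psi+\mathcal L\psi=0$,
\begin{equation}\label{eq:dual}
\dd\big(e^{-\kappa s}Z\psi(s,R)\big)=e^{-\kappa s}Z\Big(\big(f_2g_2(X)+f_3g_3(X)\big)\dd s+f_1g_1(X)\cdot\dd W\Big),
\end{equation}
where
\[
f_1=R\psi_r-\psi,\qquad f_2=\tfrac12(R^2\psi_{rr}-R\psi_r+\psi),\qquad f_3=\tfrac12f_1.
\]
Extend the $f_j$ to be constant in time after $t$. By \eqref{eq:logR} and the bounds on $\mathsf P_s\chi$, they are fixed multiples of $l$-weights on each $[l,l+1]$, $l\ge s_0$.

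Integrate \eqref{eq:dual} over $[s_0,t]$ and against $m$ on $I$. By Lemma \ref{lem:mixing} and the bound $E_I(s)\le C_\omega e^{\kappa s}$, the drift term and the quadratic variation of the martingale term are both at most $C_\omega e^{-c_0n}$. Apply \eqref{eq:expineq} with $r=1/n$ and $v=n^{-3}$ to each of the $n^6$ martingales. By the Borel--Cantelli lemma, the martingale terms tend to zero almost surely. Finally, \eqref{eq:ergodic} and $\int_I(1+R)Z\,\dd m=E_I+D_I$ give
\[
e^{-\kappa s_0}\int_I\psi(s_0,R(s_0))Z(s_0)\,\dd m=\pi(\chi)e^{-\kappa s_0}E_I(s_0)+O(e^{-\kappa n/2}).
\]
This proves \eqref{eq:Rlimit}.

\smallskip
\emph{2. Return to the variable $x$.} Let $f\in C_c^\infty(0,\infty)$ and $\chi(r)=r^2f(1/r)$, both extended by zero to $\R$. By \eqref{eq:Xy} and \eqref{eq:Q},
\[
\int_{X(t,y)}^{X(t,y')}f(q)\,\dd x=\int_I\chi\Big(R+\frac1{q_0Z}\Big)Z\,\dd m.
\]
In the dissipative case, labels with $q_0<0$ contribute to neither side. Dropping the term $1/(q_0Z)$ changes the right side by at most $\|\chi'\|_{L^\infty}\|q_0\|_{L^1}$. Hence
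\[
e^{-\kappa t}\int_{X(t,y)}^{X(t,y')}f(q)\,\dd x\to\mu(I)\pi(\chi)=\frac{\mu(I)}{2\kappa^2}\cdot\frac1\kappa\int_0^\infty f(r)e^{-r/\kappa}\,\dd r.
\]
Almost surely this holds for all rational $y,y'$ and a countable dense family of $f$. The limits $F(y)/(2\kappa^2)$ of $e^{-\kappa t}X(t,y)$, for rational $y$, are dense in $[0,M/(2\kappa^2)]$. So (v) holds for all $\xi_1,\xi_2$ and all $f\in C_c(0,\infty)$. The limit is a probability measure on $(0,\infty)$, so no mass is lost, and the convergence extends to all bounded continuous $f$.
\end{proof}

\subsection{The dimension of the limit measure}

At time $n$, most of the energy sits on labels with $Z\approx e^{3\kappa n/2}$. An interval of such labels with energy about one has length about $e^{-3\kappa n/2}$ and $\mu$-measure about $e^{-\kappa n}$. This explains the exponent $2/3$. For the proof we need to know that $Z$ varies little over most such intervals.

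\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(vi)}]
By Lemma \ref{lem:slow}, $y_*\le\inf J$. By Proposition \ref{prop:growth}, $\mu$ charges every open subinterval of $J$. We may replace $J$ by a compact subinterval with rational endpoints, so that $\min J>y_*$. On $J$ the measure $m$ is comparable to Lebesgue measure.

Put $\gamma=3\kappa/2$, and fix $0<\delta<\kappa/4$ with $\delta/\kappa$ rational.

\smallskip
\emph{1. Distortion.} For $\ep\in(0,1)$, call $(y,y')\in J^2$ \emph{exceptional} if
\[
\int_0^n1\wedge|X(s,y)-X(s,y')|\,\dd s\le2\ep n\quad\text{and}\quad|S(n,y)-S(n,y')|>\delta n.
\]
The first condition bounds both the drift and the quadratic variation of $S(\cdot,y)-S(\cdot,y')$ on $[0,n]$ by $C\ep n$. For small $\ep$, \eqref{eq:expineq} shows that a given pair is exceptional with probability at most $2e^{-c_0\delta^2n/\ep}$. We can thus fix $\ep$ so that, almost surely for large $n$, the exceptional pairs have Lebesgue measure at most $e^{-5\kappa n}$.

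\smallskip
\emph{2. Typical cells.} Let $\eta=\min\{\delta,\kappa\ep/2\}$. Divide $J$ into $k_n=\lceil e^{(\kappa-\eta)n}\rceil$ intervals of equal $\mu$-measure, which we call cells. By \eqref{eq:growth}, every cell $\cC$ satisfies
\[
C_\omega^{-1}e^{\eta n}\le E_\cC(n)\le C_\omega e^{\eta n}.
\]
Call a label \emph{typical} if $|\log Z(n,y)-\gamma n|\le\delta n$. We have $\kappa_{1\pm\theta}=\kappa\pm\gamma\theta+\kappa\theta^2/2$. Lemma \ref{lem:fast} with $p=1\pm\delta/\kappa$ and Markov's inequality therefore give
\[
\int_{J\cap\{\text{not typical}\}}Z(n,\cdot)\,\dd m\le\exp\Big(\Big(\kappa-\frac{\delta^2}{2\kappa}+o(1)\Big)n\Big).
\]
Write $|X(s,\cC)|$ for the length of the image of $\cC$. By (i),
\[
\sum_\cC\int_0^{(1-\ep)n}|X(s,\cC)|\,\dd s=\int_0^{(1-\ep)n}|X(s,J)|\,\dd s\le C_\omega e^{\kappa(1-\ep)n}.
\]
Hence all but an exponentially small fraction of the cells have both of the following properties:
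\begin{itemize}
\item[(a)] at least half of $E_\cC(n)$ comes from typical labels;
\item[(b)] $\int_0^{(1-\ep)n}|X(s,\cC)|\,\dd s\le1$.
\end{itemize}

\smallskip
\emph{3. Lengths.} Consider such a cell, with $n$ large. By (a), its set $\cC_0$ of typical labels has $|\cC_0|\ge e^{-(\gamma+\delta)n}\ge e^{-2\kappa n}$. Let $\cC_1$ be the set of its labels with $Z(n,y)<e^{(\gamma-2\delta)n}$. By (b) and the monotonicity of $X$, every pair in $\cC_0\times\cC_1$ is exceptional. So $|\cC_1|\le e^{-3\kappa n}$. The upper bound on $E_\cC(n)$ gives $|\cC\setminus\cC_1|\le C_\omega e^{(\eta-\gamma+2\delta)n}$. Therefore
\begin{equation}\label{eq:lengths}
e^{-(\gamma+\delta)n}\le|\cC|\le e^{-(\gamma-4\delta)n}.
\end{equation}

Now fix $\omega$ and apply the Borel--Cantelli lemma to $\mu$. For $\mu$-almost every $y\in J$ and all large $n$, the cell containing $y$ has two neighbours, and all three satisfy \eqref{eq:lengths}. The interval centred at $y$ with radius $e^{-(\gamma+\delta)n}$ then has measure at most $3\mu(J)/k_n$. The one with radius $e^{-(\gamma-4\delta)n}$ has measure at least $\mu(J)/k_n$. So the lower and upper limits in (vi) lie between $(\kappa-\eta)/(\gamma+\delta)$ and $(\kappa-\eta)/(\gamma-4\delta)$. Both bounds tend to $\kappa/\gamma=2/3$ as $\delta\to0$.
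\end{proof}

\section{From Weak Solutions to Characteristics}\label{sec:unique}

It remains to prove the uniqueness statement in Theorem \ref{thm:wp}, under (A1) alone. Let $u$ be a weak solution. With $\phi$ and $a$ as in Section \ref{sec:lagrange}, define
\[
v(t,z)=u(t,\phi_t(z)),\qquad p=v_z,\qquad b=av,\qquad c=a_zv.
\]
Then $a$, $b$ and $c$ are continuous, $b_z=ap+c$, and $p$ is weakly continuous in time with values in $L^2_\loc$.

For $\psi\in C_c^\infty$, the field $\zeta_t=(\psi\,(\pd_z\phi_t)^{j-1})\circ\phi_t^{-1}$ solves $\dd\zeta=-T_j\zeta\circ\dd W$. After stopping, it has support in a fixed compact set and is an It\^o process in any given Sobolev space. We may thus apply It\^o's product rule for a Hilbert space pairing to $\LL q,\zeta\RR$ when $j=1$, and to $\LL\mathfrak e,\zeta\RR$ when $j=2$. The stochastic integrals cancel, and the two It\^o corrections cancel against the cross-variation. Almost surely, in the sense of distributions,
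\begin{equation}\label{eq:p}
\pd_tp+\pd_z(bp)=\tfrac12ap^2.
\end{equation}
In the conservative case we also obtain a vaguely continuous family of measures $e_t$, equal to $p^2\dd z$ for $t=0$ and almost every $t$, with
\begin{equation}\label{eq:e}
\pd_te+\pd_z(be)=-ce.
\end{equation}

We now fix $\omega$. By a characteristic we mean a $C^1$ solution of $\dot Y=b(t,Y)$. Since $u$ is bounded on bounded time intervals, the comparison in Lemma \ref{lem:flow} keeps characteristics that start in a bounded set bounded there.

\begin{lemma}[Differentiation in the label]\label{lem:family}
Let $Y(t,y)$, $t\ge t_0$, be a continuous family of characteristics with $Y(t_0,y)=y$, non-decreasing and locally absolutely continuous in $y$. Put $P_j=p(t,Y)^jY_y$. For almost every $y$, the functions $P_0$ and $P_1$ have absolutely continuous versions in $t$, with initial values $1$ and $p(t_0,y)$, and
\begin{equation}\label{eq:P}
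\dot P_0=aP_1+cP_0,\qquad\dot P_1=\tfrac12aP_2.
\end{equation}
Here $a$ and $c$ are evaluated at $(t,Y)$. For each $t$, these versions are the $y$-derivatives of $Y$ and of $v(t,Y)$.
\end{lemma}

\begin{proof}
Let $Y_1\le Y_2$ be two characteristics. As in \cite{Daf}, test \eqref{eq:p} with the function that equals one between them and falls linearly to zero in two adjacent layers of width $\ep$. On the layer $\ell$ next to $Y_i$, the flux error satisfies
\[
\frac1\ep\int_\ell|b-b(t,Y_i)|\,|p|\,\dd z\le\|b_z\|_{L^2(\ell)}\|p\|_{L^2(\ell)}.
\]
The right side is bounded, and it tends to zero for each $t$. Hence
\[
\big[v(s,Y_2)-v(s,Y_1)\big]_{t_0}^t=\frac12\int_{t_0}^t\!\int_{Y_1}^{Y_2}ap^2\,\dd z\,\dd s.
\]
We also have $[Y_2-Y_1]_{t_0}^t=\int_{t_0}^t\int_{Y_1}^{Y_2}(ap+c)\,\dd z\,\dd s$. Substitute $z=Y(s,y)$ in both identities and use Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
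Existence is Proposition \ref{prop:weak}. For uniqueness we construct an adapted family as in Lemma \ref{lem:family}, with $t_0=0$, such that
\begin{equation}\label{eq:goal}
\pd_y\big(v(t,Y)\big)=q_0\Lambda(1+q_0B),\qquad B=\frac12\int_{t_0}^t\frac a\Pi\,\dd s,\qquad\Pi=\exp\int_{t_0}^tc\,\dd s.
\end{equation}
Given this, put $U=v(t,Y)$ and define $X$ and $Z$ by \eqref{eq:flowrep}. By Lemma \ref{lem:flow}, \eqref{eq:XZ} holds, $B=A$, and $X(t,\cdot)$ is onto. In particular $U=u(t,X)\to0$ as $y\to-\infty$, so \eqref{eq:goal} implies \eqref{eq:U}. Proposition \ref{prop:lagr} then determines $(X,U,Z)$, and with it $u$.

\smallskip
\emph{1. Dissipative solutions.} For $t>0$, $b_z$ is locally bounded above. Characteristics starting at a time $t_0>0$ are therefore unique forward in time. They form a family $Y^{t_0}$ that is monotone and locally Lipschitz in $y$.

Along each of them $\dot P_0=b_zP_0\le CP_0$ locally in time. So $P_0$ stays zero after its first zero, and so does $P_1$. Before that time $P_2=P_1^2/P_0$, and \eqref{eq:P} is a locally Lipschitz system. With $p_0=p(t_0,y)$, substitution shows that its solution is
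\begin{equation}\label{eq:Pformula}
P_0=\Pi\,(1+p_0B)_+^2,\qquad P_1=p_0(1+p_0B)_+.
\end{equation}

As $t_0\downarrow0$, $p(t_0)\to q_0$ in $L^2_\loc$. By \eqref{eq:Pformula} the families $Y^{t_0}$, extended by $y$ for $t\le t_0$, are locally equicontinuous. A subsequence converges locally uniformly to a family $Y$ of characteristics starting at time zero. The functions $\Pi$ and $B$ converge with it. So \eqref{eq:Pformula} passes to the limit in $L^1_\loc$ and gives \eqref{eq:goal}.

To see that $Y$ is adapted, let $\tilde Y$ be any characteristic with $\tilde Y(0)=y$. For $s>0$ write $\tilde Y(s)=Y(s,y_s)$. Forward uniqueness gives $\tilde Y(t)=Y(t,y_s)$ for $t\ge s$. As $s\to0$ we have $y_s\to y$, so $\tilde Y=Y(\cdot,y)$. Being the unique solution, $Y(\cdot,y)$ is the limit of the Euler polygons, which are adapted.

\smallskip
\emph{2. Conservative solutions.} We use the energy coordinate of \cite{BCZ}. By \eqref{eq:e}, the measure $\varrho_t=\dd z+e_t$ satisfies $\pd_t\varrho+\pd_z(b\varrho)=\pd_z\Sigma$, where
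\[
\Sigma(t,z)=\int_0^z\big(ap+c(1-p^2)\big)\dd z'.
\]
Fix $\eta\in C_c^\infty$ with integral one. Let $\Phi(t,\cdot)$ be the primitive of $\varrho_t$ normalised by
\[
\LL\Phi(t),\eta\RR=\int_0^t\LL\Sigma-b(1+p^2),\eta\RR\,\dd s.
\]
Then $\Phi$ is continuous in time with values in $L^1_\loc$. As distributions in $(t,z)$, $\Phi_z=1+p^2$ and $\Phi_t=\Sigma-b\Phi_z$.

The generalised inverse $z(t,\beta)$ of $\Phi(t,\cdot)$ is continuous, and $1$-Lipschitz in $\beta$. For $\psi\in C_c^\infty$ with primitive $\Psi$, Fubini's theorem gives
\[
\int\psi(\beta)\big(z(t,\beta)-z(0,\beta)\big)\dd\beta=-\int\big(\Psi(\Phi(t,z))-\Psi(\Phi(0,z))\big)\dd z.
\]
Differentiating in $t$ and changing variables, we find
\begin{equation}\label{eq:inverse}
\pd_tz+\Sigma(t,z)\,\pd_\beta z=b(t,z).
\end{equation}
Thus $z$ is locally Lipschitz in $(t,\beta)$. Locally $|\Sigma_z|\le C\Phi_z$ for almost every $t$, so $\Sigma(t,z(t,\beta))$ is locally Lipschitz in $\beta$, uniformly for these $t$.

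The equation $\dot\beta=\Sigma(t,z(t,\beta))$ therefore has an adapted, locally bi-Lipschitz local flow. By \eqref{eq:inverse} and the chain rule, $z(t,\beta(t))$ is a characteristic for almost every initial value, and by continuity for all of them. Since characteristics do not blow up, the flow is global.

Let $\beta(t,y)$ start at $\Phi(0,y)$, and put $Y(t,y)=z(t,\beta(t,y))$. Lemma \ref{lem:family} applies to $Y$. For almost every $t$ we have $\beta=\Phi(t,Y)$, so $\beta_y=P_0+P_2$. Differentiating the equation for $\beta$ in $y$, as in that lemma, gives
\[
\pd_t(P_0+P_2)=aP_1+c(P_0-P_2),\qquad(P_0+P_2)(0)=1+q_0^2.
\]
Subtracting the first equation in \eqref{eq:P} yields $\dot P_2=-cP_2$, so $P_2=q_0^2/\Pi$. The second equation in \eqref{eq:P} then gives $P_1=q_0+q_0^2B$. This is \eqref{eq:goal}.
\end{proof}

\appendix
\section{A Spectral Inequality for the Noise}\label{sec:app}

\begin{lemma}[Reduction to Fourier modes]\label{lem:spectral}
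Assume {\rm(A1)} and {\rm(A2)}. There is a measure $\rho$ on $\R\setminus\{0\}$ with $\int(k^2+|k|^{-1})\,\rho(\dd k)<\infty$ such that, for every finite signed measure $\nu$ on $\R$ and $j=1,2,3$,
\[
\Big|\int g_j\,\dd\nu\Big|^2\le\int|\hat\nu(k)|^2\rho(\dd k),\qquad\hat\nu(k):=\int e^{ikx}\,\nu(\dd x).
\]
\end{lemma}

\begin{proof}
It suffices to treat each $j$ separately. We have $g_j=G'$, where $G=\sigma$ for $j=1$, and $G$ is a smooth periodic scalar function for $j=2,3$, by \eqref{eq:kappa}. In each case the map $G(x)\mapsto G(x+L)$ preserves inner products. It extends to a unitary operator on the closed complex span of the range of $G$. Write this operator as $e^{iL\Theta}$, with $\Theta$ self-adjoint and $\|\Theta\|\le\pi/L$.

The function $e^{-ix\Theta}G(x)$ is smooth and $L$-periodic, so its Fourier coefficients $G_l$ decay faster than any power of $l$. With $\Theta_l=\Theta+2\pi l/L$,
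\[
G(x)=\sum_{l\in\mathbb Z}e^{ix\Theta_l}G_l,\qquad\int G'\,\dd\nu=\sum_{l\in\mathbb Z}i\Theta_l\,\hat\nu(\Theta_l)G_l.
\]
Let $\rho_l$ be the spectral measure of $\Theta_l$ for the vector $G_l$. It has mass $|G_l|^2$ and is supported in $\{|k|\le C(1+|l|)\}$. By the triangle and Cauchy--Schwarz inequalities, the measure $\rho=C\sum_l(1+l^2)k^2\rho_l$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD} S.~Albeverio, Z.~Brze\'zniak, and A.~Daletskii. Stochastic Camassa--Holm equation with convection type noise. \emph{J. Differential Equations}, 276:404--432, 2021.

\bibitem{Bax} P.~H. Baxendale. Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms. \emph{Probab. Theory Related Fields}, 81:521--554, 1989.

\bibitem{BCZ} A.~Bressan, G.~Chen, and Q.~Zhang. Uniqueness of conservative solutions to the Camassa--Holm equation via characteristics. \emph{Discrete Contin. Dyn. Syst.}, 35:25--42, 2015.

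\bibitem{BZZ} A.~Bressan, P.~Zhang, and Y.~Zheng. Asymptotic variational wave equations. \emph{Arch. Ration. Mech. Anal.}, 183:163--185, 2007.

\bibitem{CH} D.~Crisan and D.~D. Holm. Wave breaking for the stochastic Camassa--Holm equation. \emph{Phys. D}, 376/377:138--143, 2018.

\bibitem{Daf} C.~M. Dafermos. Generalized characteristics and the Hunter--Saxton equation. \emph{J. Hyperbolic Differ. Equ.}, 8:159--168, 2011.

\bibitem{Duf} D.~Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.}, 39--79, 1990.

\bibitem{GHKP} L.~Galimberti, H.~Holden, K.~H. Karlsen, and P.~H.~C. Pang. Global existence of dissipative solutions to the Camassa--Holm equation with transport noise. \emph{J. Differential Equations}, 387:1--103, 2024. arXiv:2211.07046.

\bibitem{GLW1} Y.~Gao, H.~Liu, and T.~K. Wong. Regularity structure of conservative solutions to the Hunter--Saxton equation. \emph{SIAM J. Math. Anal.}, 54, 2022. arXiv:2106.09228.

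\bibitem{GLW2} Y.~Gao, H.~Liu, and T.~K. Wong. Asymptotic behavior of conservative solutions to the Hunter--Saxton equation. \emph{SIAM J. Math. Anal.}, 55, 2023. arXiv:2208.09868.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76:110--125, 1988.

\bibitem{GH} K.~Grunert and H.~Holden. Uniqueness of conservative solutions for the Hunter--Saxton equation. \emph{Res. Math. Sci.}, 9, 2022. arXiv:2107.12681.

\bibitem{HKP} H.~Holden, K.~H. Karlsen, and P.~H.~C. Pang. The Hunter--Saxton equation with noise. \emph{J. Differential Equations}, 270:725--786, 2021. arXiv:2003.13984.

\bibitem{HKP2} H.~Holden, K.~H. Karlsen, and P.~H.~C. Pang. Strong solutions of a stochastic differential equation with irregular random drift. \emph{Stochastic Process. Appl.}, 150:655--677, 2022. arXiv:2106.01790.

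\bibitem{HS} J.~K. Hunter and R.~Saxton. Dynamics of director fields. \emph{SIAM J. Appl. Math.}, 51:1498--1521, 1991.

\bibitem{HZ} J.~K. Hunter and Y.~Zheng. On a nonlinear hyperbolic variational equation. I. Global existence of weak solutions. \emph{Arch. Rational Mech. Anal.}, 129:305--353, 1995.

\bibitem{KP} J.-P. Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.}, 22:131--145, 1976.

\bibitem{Kun} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\end{thebibliography}

\end{document}
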